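# Gaussian quadrature for oscillatory integrals is stable and converges uniformly in the frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kissing polynomials, orthogonal with respect to $e^{i\omega x}$ on $[-1,1]$, were introduced to obtain one Gaussian rule that works at every frequency $\omega$. We prove that it does. For every even $n$ and every $\omega$, each half of the $n$-point rule is an exact conformal transplant of half of the Gauss–Legendre rule, and the conformal map solves a Loewner equation in $\omega$. It follows that the nodes lie in a fixed rectangle and that $\sum|w_j|\le 2$ for $n\ge18$. We determine the exact region of analyticity needed for convergence uniformly in $\omega$. We also prove an error bound that, up to a factor $C^n$, no $n$-point method can improve at any frequency.

## 1. Introduction

Let
$$I^\omega[f]=\int_{-1}^1 f(x)e^{i\omega x}\,dx,\qquad \omega\ge0 .$$
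The *kissing polynomial* $p_n^\omega$ is the monic polynomial of degree $n$ with $I^\omega[x^kp_n^\omega]=0$ for $0\le k<n$. Its zeros are the nodes of the Gaussian rule $Q_n^\omega[f]=\sum w_jf(z_j)$, which is exact for polynomials of degree less than $2n$.

For a positive weight function, Gaussian nodes lie in the interval and the weights are positive. Stability and convergence follow from these two facts. Here both nodes and weights are complex, and that argument is unavailable.

### Previous results

- Asheim, Deaño, Huybrechs and Wang [2] introduced the rule as a method for all frequencies. For fixed even $n$ its error is $O(\omega^{-n-1})$ as $\omega\to\infty$ [2, 5], with no control of the dependence on $n$.
- Celsus, Deaño, Huybrechs and Iserles [5] proved that $p_n^\omega$ exists for all $\omega$ when $n$ is even. They also derived differential equations for it and for its zeros. For odd $n$ a zero escapes to infinity at certain frequencies, so a uniform theory must be restricted to even $n$.
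- Deaño [7] and Celsus and Silva [6] found the asymptotics of $p_n^{\tau n}$ for fixed $\tau<\tau_c$ and fixed $\tau>\tau_c$, respectively. Here $\tau_c=1.32548\ldots$ solves $2\operatorname{arsinh}(2/\tau)=\sqrt{\tau^2+4}$.
- Barhoumi, Celsus and Deaño [3] found the phase portrait for complex $\tau$ and the asymptotics of the recurrence coefficients. They include a window of width $1/n$ on the subcritical side of $\tau_c$.

Each of these estimates concerns one asymptotic regime. To my knowledge, no bound on the nodes, the weights or the error that is uniform in both $n$ and $\omega$ was known.

For comparison, Filon–Clenshaw–Curtis rules have error bounds uniform in $\omega$, but their error decays only like $\omega^{-2}$ [8]. Numerical steepest descent has order $\omega^{-n-1}$, but its nodes escape to infinity as $\omega\to0$ [10].

### New results

Throughout, $n=2m\ge2$ is even, and
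$$\nu=n+\tfrac12,\qquad t=\omega/\nu,\qquad \mathbb H=\{\operatorname{Re}z>0\}.$$
The positive Gauss–Legendre nodes are $u_1<\dots<u_m$, with weights $\lambda_1,\dots,\lambda_m$.

**Theorem 1 (transplantation).** *For every even $n$ and every $\omega\ge0$ there is a univalent map $\Phi:\mathbb H\to\mathbb H$ with $\Phi(1)=1$ such that the nodes and weights of $Q_n^\omega$ are*
$$z_j=\Phi(u_j),\quad w_j=\lambda_j\Phi'(u_j)e^{i\omega\Phi(u_j)},\quad z_{-j}=-\bar z_j,\quad w_{-j}=\bar w_j\qquad(1\le j\le m).$$

**Theorem 2 (stability).** *Let $n$ be even and $\omega>0$.*

(a) *Every node $z=x+iy$ satisfies*
$$|x|<1,\qquad 0<y\le\min(15/2,\;6n/\omega),\qquad 1-|z|^2\le 2y/t .$$

(b) *We have $|w_j|\le4\lambda_j$, and $|w_j|\le\lambda_j$ if $n\ge18$. Hence $\sum|w_j|\le8$ always, and $\sum|w_j|\le2$ for $n\ge18$.*

(c) *If $\omega\ge n$, then $\sum|w_j|\le C/\omega$ with an absolute constant $C$.*

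Since $\sum w_j=2\sin\omega/\omega$, the constant $2$ in (b) and the order in (c) are sharp.

On the rectangle $\mathcal R=[-1,1]+i[0,15/2]$, Theorem 2 gives
$$|I^\omega[f]-Q_n^\omega[f]|\le10\min_{\deg P<2n}\max_{\mathcal R}|f-P| .$$
By Mergelyan's theorem, the rule therefore converges uniformly in $\omega$ for every $f$ that is continuous on $\mathcal R$ and analytic inside it.

To replace $\mathcal R$ by the optimal set we use the following known result. It is the only asymptotic input of the paper.

**Theorem A** ([7, Theorem 2.1], [6, Theorems 2.1–2.4]). *Fix $\tau>0$, $\tau\ne\tau_c$. As $n\to\infty$ through even values, the normalized zero counting measures of $p_n^{\tau n}$ converge weakly to a probability measure $\sigma_\tau$. Its support $\Gamma_\tau$ is described by*
$$q_\tau(z)=\frac{\tau^2}4\,\frac{(z-2i/\tau)^2-x_*^2}{1-z^2}.$$
*For $\tau<\tau_c$, we have $x_*=0$, and $\Gamma_\tau$ is an arc from $1$ to $-1$ along which $\operatorname{Re}\int_1^z\sqrt{q_\tau}=0$.*

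*For $\tau>\tau_c$, the number $x_*\in(0,1)$ is determined by $\operatorname{Re}\int_1^{x_*+2i/\tau}\sqrt{q_\tau}=0$. Then $\Gamma_\tau$ consists of an arc in $\mathbb H$ from $1$ to $x_*+2i/\tau$, along which $\operatorname{Re}\int_1^z\sqrt{q_\tau}=0$, and its reflection in the imaginary axis.*

Put $\Gamma_0=[-1,1]$ and $\Gamma_\infty=\{\pm1\}$. Let $Z_n^\omega$ be the set of nodes and $d_H$ the Hausdorff distance.

**Theorem 3 (no stray nodes).** *The family $\Gamma_\tau$ extends to a $d_H$-continuous family on $[0,\infty]$, and*
$$\lim_{n\to\infty}\ \sup_{\omega\ge0}\ d_H(Z_n^\omega,\Gamma_{\omega/n})=0 .$$
*The compact set $K=\bigcup_{\tau\in[0,\infty]}\Gamma_\tau$ lies in $[-1,1]+i[0,H]$ and contains $iH$, where $H=2/\tau_c=1.5088\ldots$.*

**Theorem 4 (uniform convergence).** *Let $U\supset[-1,1]$ be a simply connected domain.*

(a) *Suppose $K\subset U$. There are constants $n_0$, $B,C\ge1$, $0<q<1$ and a compact set $L\subset U$ with the following property. For all even $n\ge n_0$ and all $\omega\ge0$, the nodes lie in $U$, and every $f$ analytic in $U$ satisfies*
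$$|I^\omega[f]-Q_n^\omega[f]|\le C\,q^n\min(1,Bn/\omega)^{n+1}\max_L|f| .$$

(b) *Suppose $K\not\subset U$. Then for some $\tau>0$, either infinitely many of the rules $Q_n^{\tau n}$ have a node outside $U$, or $Q_n^{\tau n}[f]$ is unbounded for some $f$ analytic in $U$.*

**Theorem 5 (optimality).** *Let $U\supset[-1,1]$ be a bounded domain. There is $c>0$ with the following property. For every even $n$, every $\omega\ge0$ and any $n$ points of $U$, counted with multiplicity, some polynomial $f$ vanishing at those points has*
$$\sup_U|f|\le1,\qquad |I^\omega[f]|\ge c^n\min(1,n/\omega)^{n+1}.$$
*If $U$ is also simply connected and contains $K$, there is an even integer $A=A(U)$ such that the following holds for all $N\ge1$ and $\omega\ge0$. On the unit ball of $H^\infty(U)$, the worst-case error of $Q_{AN}^\omega$ is at most that of any deterministic algorithm using $N$ function values.*

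The numbers $15/2$, $4$ and $18$ are not optimized, and $n_0$ is not effective. I have not decided whether $|w_j|\le\lambda_j$ also holds for $n\le16$.

**Sources of ideas.** Lemma 1 below is the known Lax pair for this weight [4, 5], and (3.4) is an electrostatic relation of Stieltjes type. The key new observation is that the zeros are carried by a holomorphic flow of $\mathbb H$ that also carries the weights. Hyperbolic geometry then replaces positivity. A similar conservation law for real rational functions under Loewner flow appears in [1]. Transplanted rules with a map chosen by the user are studied in [9].

**Legendre zeros.** The positive Legendre zeros are $\cos\theta_k$ with $(k-\frac12)\pi/n\le\theta_k\le k\pi/(n+1)$ [11, Theorem 6.21.3]. Hence
$$u_1\ge\frac3{2(n+1)},\qquad \frac{u_{j+1}}{u_j}\le6,\qquad \sum_{j=1}^m\frac4{1-u_j^2}=n(n+1).\tag{1.1}$$
The last identity is $2P_n'(1)=n(n+1)$ for the Legendre polynomial $P_n$.

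## 2. Exact identities

Write $\langle f\rangle=I^\omega[f]$. A dot denotes $\partial_\omega$ and a prime denotes $\partial_z$.

Let $\Delta=\det(\langle x^{j+k}\rangle)_{0\le j,k<n}$. Since $\Delta(0)>0$, there is a maximal interval $[0,\omega_1)$ on which $\Delta\ne0$. We work on this interval and show in Section 3 that $\omega_1=\infty$.

On it, $p=p_n^\omega$ exists uniquely. So does a polynomial $v$ of degree less than $n$ with $\langle x^kv\rangle=\delta_{k,n-1}$ for $k<n$. Both are real-analytic in $\omega$.

For $f^*(z)=\overline{f(-\bar z)}$ we have $\langle f^*\rangle=\overline{\langle f\rangle}$. Uniqueness gives $p^*=p$ and $v^*=-v$. Define
$$\xi=p(1)e^{i\omega/2},\quad \eta=v(1)e^{i\omega/2},\quad h=\langle p^2\rangle,\quad \gamma=\langle v^2\rangle .$$
Then $p(-1)e^{-i\omega/2}=\bar\xi$ and $v(-1)e^{-i\omega/2}=-\bar\eta$. The numbers $h$ and $\gamma$ are real, and $\gamma$ is the coefficient of $z^{n-1}$ in $v$.

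Integration by parts gives
$$\langle f'\rangle+i\omega\langle f\rangle=\big[fe^{i\omega x}\big]_{-1}^1.\tag{2.1}$$
Taking $f=p^2$, $v^2$ and $pv$, we get
$$\omega h=2\operatorname{Im}\xi^2,\qquad \omega\gamma=2\operatorname{Im}\eta^2,\qquad 2\operatorname{Re}(\xi\eta)=n.\tag{2.2}$$
In particular $\xi\eta\ne0$. Define real functions of $\omega$ by
$$\xi^2=a+ib=|\xi|^2e^{i\phi},\qquad 2\xi\eta=n+iJ,\qquad 2\xi\bar\eta=\kappa+i\ell,\qquad \rho=2|\xi\eta|,$$
where $\phi$ is continuous and $\phi(0)=0$. Then
$$\rho^2=n^2+J^2=\kappa^2+\ell^2,\qquad \omega^2h\gamma=\kappa^2-n^2.\tag{2.3}$$

**Lemma 1.** *We have $\dot p=-ihv$ and $\dot v=-izv+i\gamma p$. Moreover,*
$$\begin{aligned}p'&=\xi\,\frac{\eta p-\xi v}{z-1}+\bar\xi\,\frac{\bar\eta p+\bar\xi v}{z+1},\\ v'+i\omega v&=\eta\,\frac{\eta p-\xi v}{z-1}-\bar\eta\,\frac{\bar\eta p+\bar\xi v}{z+1}.\end{aligned}\tag{2.4}$$

*Proof.* Differentiating the defining relations gives $\langle x^k\dot p\rangle=-ih\delta_{k,n-1}$ and $\langle x^k(\dot v+ixv)\rangle=0$ for $k<n$. The first two formulas follow.

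Let $\mathcal K(z,x)=(p(z)v(x)-v(z)p(x))/(z-x)$, and let $\deg f<n$. The quotient $(f(x)-f(z))/(z-x)$ has degree at most $n-2$ in $x$, so it is orthogonal to $p$ and $v$. Hence $\langle\mathcal Kf\rangle=\langle\mathcal K\rangle f(z)$.

Take $f=x^{n-1}$. Since $\mathcal K=z^{n-1}v(x)+O(z^{n-2})$, the polynomial $\langle\mathcal K\rangle$ equals $1$. Thus $\langle\mathcal Kf\rangle=f(z)$.

Apply this to $f=p'$ and $f=v'+i\omega v$, and use (2.1). By orthogonality only the boundary terms $[\mathcal Kpe^{i\omega x}]_{-1}^1$ and $[\mathcal Kve^{i\omega x}]_{-1}^1$ remain. These are the right sides of (2.4). ∎

Let $iS$ be the sum of the zeros of $p$, so that $S$ is real. Let $T=p'(1)/p(1)$.

**Lemma 2.** *For $\omega>0$,*
$$\dot\kappa=-\ell,\qquad \dot\ell=\kappa(1-2J/\omega),\qquad \omega\dot J=-2\kappa\ell,\tag{2.5}$$
$$\omega S=J(\omega-J)+\ell^2,\qquad \partial_\omega(\omega S)=J,\tag{2.6}$$
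$$2T=n^2-\omega S+i\omega n+\kappa e^{-i\phi}.\tag{2.7}$$

*Proof.* Lemma 1 gives $\dot\xi=\frac i2\xi-ih\eta$ and $\dot\eta=-\frac i2\eta+i\gamma\xi$. Therefore
$$\partial_\omega(\xi\bar\eta)=i\xi\bar\eta-ih|\eta|^2-i\gamma|\xi|^2,\qquad \partial_\omega(\xi\eta)=i\gamma\xi^2-ih\eta^2 .$$
Substituting (2.2) gives (2.5).

The coefficient of $z^{-2}$ in $p'/p$, computed from (2.4), gives $S=J-\omega h\gamma$. The coefficient of $z^{n-1}$ in $\dot p=-ihv$ gives $\dot S=h\gamma$. Together with (2.3), these yield (2.6).

By (2.4),
$$(\eta p-\xi v)'=i\omega\xi v+\kappa\,\frac{\bar\eta p+\bar\xi v}{z+1}.$$
Letting $z\to1$ in the first line of (2.4) now gives $2T=i\omega(n+iJ)+\kappa^2+\kappa e^{-i\phi}$. This is (2.7), because $\kappa^2-\omega J=n^2-\omega S$. ∎

**Lemma 3 (a conservation law).** *Put*
$$g(z)=\frac{2(a+ibz)e^{-i\omega z}}{(1-z^2)p(z)^2},\qquad V(z)=\frac{ih(1-z^2)}{2(a+ibz)} .$$
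*Then $\dot g+(Vg)'=0$. At a simple zero $z_j$ of $p$,*
$$g(z)=\frac{w_je^{-i\omega z_j}}{(z-z_j)^2}+O(1).\tag{2.8}$$

*Proof.* Define
$$\mathcal C(z)=\Big\langle\frac1{z-x}\Big\rangle,\qquad \tilde p(z)=\Big\langle\frac{p(z)-p(x)}{z-x}\Big\rangle,\qquad R=\mathcal C-\frac{\tilde p}p .$$
Orthogonality gives $R=hz^{-2n-1}+O(z^{-2n-2})$ at infinity. Also
$$\mathcal C'-i\omega\mathcal C=\frac{e^{i\omega}}{1-z}+\frac{e^{-i\omega}}{1+z},\qquad \dot{\mathcal C}-iz\mathcal C=-i\langle1\rangle .$$

Hence $(1-z^2)p^2(R'-i\omega R)$ is a polynomial. It is $O(z)$ at infinity and equals $2(a\pm ib)$ at $\pm1$, so it is $2(a+ibz)$. Likewise $p^2(\dot R-izR)$ is a polynomial tending to $-ih$ at infinity, so it equals $-ih$.

Thus $G=e^{-i\omega z}R$ satisfies $G'=g$ and $\dot G=-Vg$. Equality of mixed partial derivatives gives the first claim.

Finally, $g+(e^{-i\omega z}\tilde p/p)'$ is analytic away from $\pm1$, and $w_j=\tilde p(z_j)/p'(z_j)$. This gives (2.8). ∎

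## 3. The Loewner flow: proof of Theorem 1

Since $a$ and $b$ are real and not both zero, $V$ is holomorphic in $\mathbb H$. It is smooth in $\omega\in[0,\omega_1)$. For $\omega>0$, (2.2) gives
$$\omega V(z)=(1-z^2)\Pi(z),\qquad \Pi(z)=\frac{ib}{a+ibz}=\frac1{z-i\cot\phi},\tag{3.1}$$
where $\Pi=0$ if $\sin\phi=0$. In $\mathbb H$ we have $\operatorname{Re}\Pi\ge0$ and $|\Pi|\le1/\operatorname{Re}z$.

Let $\Phi=\Phi_\omega$ solve $\dot\Phi=V(\Phi)$ with $\Phi_0(z)=z$. The involution $\zeta(z)=(1-z)/(1+z)$ maps $\mathbb H$ onto the unit disc, and
$$\partial_\omega\,\zeta(\Phi)=-\frac2\omega\,\Pi(\Phi)\,\zeta(\Phi).\tag{3.2}$$
This is a Loewner–Kufarev equation, and $|\zeta(\Phi_\omega(z))|$ is nonincreasing in $\omega$. So the flow exists on all of $[0,\omega_1)$. It consists of univalent self-maps of $\mathbb H$ that fix $1$.

The function $F_\omega=1/g$ is holomorphic in $\mathbb H$. By Lemma 3 it satisfies $\dot F+VF'-V'F=0$. Since $\dot\Phi'=V'(\Phi)\Phi'$, the quotient $F_\omega(\Phi)/\Phi'$ is independent of $\omega$:
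$$F_\omega(\Phi_\omega(z))=\Phi_\omega'(z)F_0(z).\tag{3.3}$$

It follows that $p$ vanishes at the $m$ distinct points $z_j=\Phi(u_j)\in\mathbb H\setminus\{1\}$. By symmetry it also vanishes at the points $-\bar z_j$. These are all its zeros, and they are simple. Comparing coefficients of $(z-u_j)^2$ in (3.3), using (2.8), gives $w_je^{-i\omega z_j}=\lambda_j\Phi'(u_j)$. Symmetry gives $w_{-j}=\bar w_j$.

It remains to show that $\omega_1=\infty$. Since $|\zeta(z_j)|\le\zeta(u_j)$, the node $z_j$ lies in the closed disc with diameter $[u_j,1/u_j]$. So for fixed $n$, the function $S$ is bounded on $[0,\omega_1)$.

By Jacobi's formula, $\dot\Delta/\Delta$ is $i$ times the trace of the companion matrix of $p$. That is, $\dot\Delta/\Delta=-S$. Hence $\Delta$ cannot vanish at a finite $\omega_1$. This proves Theorem 1, and it also reproves the existence theorem of [5]. ∎

By (2.8), $g$ has zero residue at $z_j$. Written out, this says
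$$\Pi(z_j)=i\omega+\frac1{z_j-1}+\frac1{z_j+1}+\sum_{k\ne j}\frac2{z_j-z_k},\tag{3.4}$$
where the sum runs over the other $n-1$ nodes.

## 4. The nodes: proof of Theorem 2(a)

Write $z_j=x_j+iy_j$.

### 4.1 The strip

Suppose a rightmost node $z_j$ has $x_j\ge1$. Every term on the right of (3.4) then has nonnegative real part. The term $k=-j$ equals $1/x_j$, and $\operatorname{Re}(1/(z_j+1))>0$. This contradicts $|\Pi(z_j)|\le1/x_j$. So $|x_j|<1$ for all nodes.

We may therefore write $\zeta(z_j)=r_je^{-i\alpha_j}$ with $\alpha_j\in(-\pi,\pi)$. Explicitly,
$$\alpha_j=\alpha_{-j}=\arg(1-|z_j|^2+2iy_j).$$
By (3.2), and because $p(1)=\prod_{j=1}^m(1-z_j)(1+\bar z_j)$,
$$\dot\alpha_j=\frac2\omega\operatorname{Im}\Pi(z_j),\qquad \phi=\omega-2\sum_{j=1}^m\alpha_j.\tag{4.1}$$
At $\omega=0$ we have $h/a=\int_{-1}^1P_n^2=1/\nu$. So for fixed $n$, as $\omega\to0$,
$$\alpha_j\sim t,\qquad \phi\sim t/2,\qquad y_j\sim\tfrac t2(1-u_j^2).\tag{4.2}$$

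### 4.2 A lower barrier

**Lemma 4.** *For $\omega>0$, every node has $\alpha_j\ge\arctan t$. Equivalently, $y_j>0$ and $1-|z_j|^2\le2y_j/t$.*

*Proof.* Fix $0<c<1/\nu$ and put $\beta=\arctan(c\omega)$. By (4.2), all $\alpha_k>\beta$ for small $\omega>0$. Suppose there is a first $\omega>0$ at which $\alpha_j=\beta$ for some $j>0$. There $\dot\alpha_j\le\dot\beta\le c$.

Multiplying (3.4) by $1-z_j^2$ gives
$$(1-z_j^2)\Pi(z_j)=i\omega(1-z_j^2)-2nz_j+2\sum_{k\ne j}\frac{1-z_jz_k}{z_j-z_k}.$$
The $k$th summand equals $(1+s)/(1-s)$ with $s=\zeta(z_j)/\zeta(z_k)$. Since $\arg s=\alpha_k-\alpha_j\in[0,\pi)$, it has nonnegative imaginary part.

Put $D=1-x_j^2+y_j^2>0$. The imaginary part of the left side is
$$D\operatorname{Im}\Pi(z_j)-2x_jy_j\operatorname{Re}\Pi(z_j)\le D\operatorname{Im}\Pi(z_j).$$
Since $\tan\beta=2y_j/(1-|z_j|^2)\ge2y_j/D$, we obtain
$$\operatorname{Im}\Pi(z_j)\ge\omega-2ny_j/D\ge\omega(1-nc).$$
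By (4.1), $\dot\alpha_j\ge2-2nc>c$, a contradiction. Now let $c\uparrow1/\nu$. ∎

### 4.3 Low frequencies

**Lemma 5.** *For $0<t\le4/5$ and $j>0$ we have $y_j\le0.7\,t$, $|z_j-u_j|\le3t$ and $x_je^{-\omega y_j}\le u_j$.*

*Proof.* By (4.1), $\dot\phi=1$ at any positive zero of $\phi$. Together with (4.2), this shows that $\phi>0$ for $\omega>0$.

Put $Y=\cot\phi$. For a node $x+iy\in\mathbb H$ put $d=Y-y$ and $\Theta=(1+Y^2)/(x^2+d^2)$. Then (3.1) reads
$$\omega\dot x=(\Theta-1)x,\qquad \omega\dot y=-y-Y+\Theta d.\tag{4.3}$$

Consider an interval $0<t\le t_1\le4/5$ on which
$$\phi\le\operatorname{arccot}(1.8)\qquad\text{and}\qquad y_j\le t\ \text{ for all }j.\tag{4.4}$$
Such an interval exists by (4.2). On it $1\le d\le Y$, so
$$\operatorname{Im}\Pi=\frac d{x^2+d^2}\ge\frac d{1+d^2}\ge\frac Y{1+Y^2}=\tfrac12\sin2\phi .$$
By (4.1), $\dot\phi\le1-(n/\omega)\sin2\phi$.

Wherever $\sin2\phi>t$, this gives $\dot\phi<1/(2\nu)$, so $\sin2\phi-t$ is decreasing there. As $\sin 2\phi-t$ vanishes at $t=0$, we conclude that $\sin2\phi\le t$. With $c=\sqrt{1-t^2}$, this means
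$$tY\ge1+c\ge8/5,\qquad Y\ge2,\qquad td\ge c(1+c).$$

By (4.3),
$$t\frac{dy}{dt}\le-y-Y+\frac{1+Y^2}d=\frac{1+y^2}d .$$
The function $t/(1+c)$ has derivative $1/(c(1+c))$. Therefore $\arctan y\le t/(1+c)\le5t/8$. By convexity of $\tan$,
$$y\le\tfrac54\tan(\tfrac12)\,t\le0.7\,t .$$

Both conditions in (4.4) have been strictly improved. By continuity they hold up to $t=4/5$, and so do the estimates derived from them. In particular $|dz/dt|\le|1-z^2|/(td)\le3$.

Finally, (4.3) gives
$$\begin{aligned}(x^2+d^2)\,\partial_\omega(\omega y-\log x)={}&(1-x^2)\Big(Y-\frac1\omega\Big)\\&+y\Big[(2Y-y)\Big(Y-\frac1\omega\Big)-1-Y^2\Big].\end{aligned}$$
Here $\omega Y\ge8\nu/5\ge4$ and $y\le0.28\,Y$. The first term is positive, and the bracket is at least $0.29\,Y^2-1>0$. So $xe^{-\omega y}$ decreases from its initial value $u_j$. ∎

### 4.4 High frequencies

**Lemma 6.** *For $\omega>0$ we have $\rho\le n\max\big(2,\sqrt{1+n^2/\omega^2}\big)$. In particular, $\rho\le2n$ for $t\ge4/5$.*

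*Proof.* We first show that $E=J-\omega/2$ satisfies $E\le1/8$. By (2.5),
$$\omega\ddot J+\dot J=2\ell^2+4\kappa^2E/\omega .$$
At a local maximum of $E$ with $E>0$, the left side is at most $1/2$. Hence $\ell^2\le1/4$, and
$$\kappa^2=n^2+J^2-\ell^2\ge1+\omega^2/4\ge\omega .$$
So $E\le1/8$ at such a maximum.

We have $E(0)=0$. Also $E$ cannot be positive for all large $\omega$, since $\int_0^\omega J=\omega S$ and $S$ is bounded for fixed $n$. So any point where $E>0$ lies in a bounded interval at whose ends $E\le0$. This proves $E\le1/8$ everywhere.

By §4.1, $\operatorname{Re}T=\sum\operatorname{Re}(1-z_j)^{-1}>0$. So (2.7) gives $\omega S<n^2+\rho$.

If $J\ge0$, then (2.6) gives
$$J(J-\tfrac14)\le J(\omega-J)\le\omega S<n^2+\rho .$$
Thus $\rho^2<2n^2+\frac54\rho$, which forces $\rho<2n$ because $n\ge2$.

If $J<0$, use $\omega J=\omega S+\kappa^2-n^2$. Since $S>0$ by Lemma 4, we get $|J|<n^2/\omega$. ∎

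**Lemma 7.** *Every node satisfies $y_j\le2(n+\rho)/\omega$.*

*Proof.* By (2.4), $v$ does not vanish at a simple zero of $p$. So the nodes are poles of $\chi=v/p$, and
$$\chi'=-i\omega\chi+\frac{(\eta-\xi\chi)^2}{z-1}-\frac{(\bar\eta+\bar\xi\chi)^2}{z+1}.$$
At a point where $|\chi|=|\eta/\xi|$, write $\xi\chi/\eta=e^{2i\theta_+}$ and $-\bar\xi\chi/\bar\eta=e^{2i\theta_-}$. Then
$$\frac{\chi'}\chi=-i\omega-2\sin^2\theta_+\,\frac{n+iJ}{z-1}-2\sin^2\theta_-\,\frac{n-iJ}{z+1}.$$

If $y=\operatorname{Im}z>0$, the numbers $1/(z\mp1)$ lie on the circle with centre $-i/(2y)$ and radius $1/(2y)$. Hence
$$\operatorname{Im}\frac{n\pm iJ}{z\mp1}\ge-\frac{n+\rho}{2y}.$$
So at such a point
$$\partial_y\log|\chi|=-\operatorname{Im}(\chi'/\chi)\ge\omega-2(n+\rho)/y .$$

Now $\chi\to0$ as $y\to\infty$. At the highest point of a vertical line where $|\chi|=|\eta/\xi|$, we must therefore have $\partial_y|\chi|\le0$. It follows that $|\chi|<|\eta/\xi|$ whenever $y>2(n+\rho)/\omega$. In particular $\chi$ has no poles there. ∎

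For $t\ge4/5$, Lemmas 6 and 7 give $y_j\le6n/\omega<15/2$. For $t\le4/5$ we have $\omega\le n$, and Lemma 5 gives $y_j<1$. With §4.1 and Lemma 4, this proves Theorem 2(a).

We record a consequence. For $\omega\ge n$,
$$|1-z_j^2|\le(1-|z_j|^2)+2y_j^2+2y_j\le Cn/\omega.\tag{4.5}$$

## 5. The weights: proof of Theorem 2(b) and (c)

In this section $1\le j\le m$. The Schwarz–Pick lemma in $\mathbb H$ gives $|\Phi'(u_j)|\le x_j/u_j$. By Theorem 1,
$$|w_j|\le\lambda_j\,\frac{x_j}{u_j}\,e^{-\omega y_j}.\tag{5.1}$$
For $t\le4/5$, Lemma 5 gives $|w_j|\le\lambda_j$.

Assume from now on that $t\ge4/5$. Then $\omega\ge2$ and $|\kappa|\le\rho\le2n$. We need a lower bound for $\omega y_j$. Put
$$\mu=|\Phi'(1)|,\qquad s_0=\sin(\arctan\tfrac45)=4/\sqrt{41}.$$

**Distortion.** The map $\varphi=\zeta\circ\Phi\circ\zeta$ is a univalent self-map of the disc, with $\varphi(0)=0$ and $|\varphi'(0)|=\mu$. For $|\varepsilon|=1$, the function $\varphi/(1-\varepsilon\varphi)^2$ is univalent. Apply Koebe's growth theorem to it at $\zeta(u_j)$, choosing $\varepsilon$ so that $\varepsilon\varphi=\pm r_j$ there. This gives Pick's inequalities:
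$$\frac{(1-r_j)^2}{r_j}\ge\frac{4u_j^2}{\mu(1-u_j^2)},\qquad \frac{(1+r_j)^2}{r_j}\le\frac4{\mu(1-u_j^2)}.\tag{5.2}$$

**Angles.** Dropping the index $j$, we claim that
$$\sin\alpha\ge s_0(1-r),\qquad (1+r)^2\sin\alpha\ge s_0\,|1+re^{-i\alpha}|^2.\tag{5.3}$$
For $\alpha\le\pi/2$, this follows from Lemma 4.

For $\alpha>\pi/2$, put $c=-\cos\alpha>0$. The condition $x<1$ says that $c<r$. Hence $\sin\alpha\ge1-c^2\ge1-r$. Also $c^2(1+r)^2\le2r(1+c)$, which rearranges to
$$(1+r)^2(1-c^2)\ge1+r^2-2rc=|1+re^{-i\alpha}|^2.$$
This proves (5.3).

**The size of $\mu$.** Since $T=\sum(1-z_k)^{-1}$ over all nodes, the imaginary part of (2.7) is the sum rule
$$\sum_{j=1}^m\Big(r_j+\frac1{r_j}\Big)\sin\alpha_j=\omega n-\kappa\sin\phi .$$
By (5.2), (5.3) and (1.1), the left side lies between $s_0n(n-1)/\mu$ and $n(n+1)/\mu-n$. The right side lies between $n(\omega-2)$ and $n(\omega+2)$. Therefore
$$\frac{s_0(n-1)}{\omega+2}\le\mu\le\frac{n+1}{\omega-1}\le\frac{3n}\omega.\tag{5.4}$$

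**Heights.** We have $y_j=2r_j\sin\alpha_j/|1+r_je^{-i\alpha_j}|^2$. By (5.3) and (5.2), $y_j\ge\frac12s_0\mu(1-u_j^2)$. Using (5.4) and $\omega\ge4\nu/5$, we get
$$\omega y_j\ge c_n(1-u_j^2),\qquad c_n=\frac8{41}\cdot\frac{(n-1)(n+\frac12)}{n+3}\ge\frac n{21}.\tag{5.5}$$

**Proof of (b).** By (5.1) and (5.5), $|w_j|/\lambda_j\le u_j^{-1}e^{-c_n(1-u_j^2)}$. The function $u^{-1}e^{-c_n(1-u^2)}$ is log-convex. So its maximum over $[\frac3{2(n+1)},1]$ is attained at an endpoint.

At $u=1$ it equals $1$. At the left endpoint, $n-\frac72\le\frac{41}8c_n\le n-1$ and $(n-1)u^2\le\frac12$, so $c_n(1-u^2)\ge\frac8{41}(n-4)$. Hence
$$\frac{|w_j|}{\lambda_j}\le\max\Big(1,\ \tfrac23(n+1)e^{-8(n-4)/41}\Big).$$
The second entry has maximum less than $3.4$, attained at $n=33/8$. It decreases thereafter and is less than $0.83$ at $n=18$. This proves (b).

**Proof of (c).** If $\omega\ge n$, then $t\ge4/5$. Koebe's distortion theorem for $\varphi$ gives $|\Phi'(u_j)|\le\mu|1+z_j|^2/(4u_j^3)$. By part (a), (5.4) and (5.5),
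$$\sum|w_j|\le\frac{Cn}\omega\sum_{j=1}^m\lambda_ju_j^{-3}e^{-c_n(1-u_j^2)}.$$

The terms with $u_j<\frac12$ contribute $O(n^3e^{-n/28})$ to the last sum. The function $e^{-c_n(1-u^2)}$ has positive even derivatives, so Gauss–Legendre quadrature underestimates its integral. The remaining terms therefore contribute at most
$$8\int_0^1e^{-c_n(1-u^2)}du\le8/c_n .$$
So the last sum is $O(1/n)$, which proves (c). ∎

By (3.2), $\mu$ is nonincreasing in $\omega$. Hence (5.4) also gives, for all $\omega\ge0$,
$$\mu\ge\tfrac17\min(1,n/\omega).\tag{5.6}$$

## 6. Proof of Theorem 3

We define $\Gamma_{\tau_c}$ below and prove that
$$Z_n^{\omega_n}\to\Gamma_\tau\quad\text{whenever } n\to\infty\text{ and }\omega_n/n\to\tau\in[0,\infty].\tag{6.1}$$
A diagonal argument then shows that $\Gamma_\tau$ is continuous in $\tau$. Compactness of $[0,\infty]$ gives the uniform convergence and the compactness of $K$.

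For $\tau=0$, (6.1) follows from Lemma 5. For $\tau=\infty$, it follows from (4.5). So let $0<\tau<\infty$.

**Step 1: weak convergence.** Since $x_j\ge u_j$ and the nodes are uniformly bounded, (3.1) gives $|\omega\dot z_j|\le C/u_j$. The proportion of indices with $u_j<\delta$ is $O(\delta+1/n)$. So for Lipschitz $f$ and any $\delta>0$, the averages of $f$ over $Z_n^\omega$ and $Z_n^{\omega'}$ differ by at most
$$C_f\big(\delta+n^{-1}+\delta^{-1}|\log(\omega/\omega')|\big).$$

Combined with Theorem A, this shows that $\sigma_\tau$ has a weak limit $\sigma_{\tau_c}$ as $\tau\to\tau_c$. It also shows that the counting measures converge to $\sigma_\tau$ whenever $\omega_n/n\to\tau$, including when $\tau=\tau_c$. Put $\Gamma_{\tau_c}=\operatorname{supp}\sigma_{\tau_c}$.

Because $|\zeta(z_j)|\le\zeta(u_j)$, every neighbourhood of $1$ contains a positive proportion of the nodes. So $\pm1\in\Gamma_\tau$.

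**Step 2: a limiting system.** Let $\Psi=e^{i\omega z/2}(p,\ |\xi/\eta|\,v)^T$. By (2.4), $\Psi'=nM_n\Psi$, where $M_n$ is traceless and
$$n(M_n)_{11}=\frac{i\omega}2+\frac{nz+iJ}{z^2-1},\qquad n(M_n)_{12}=-\rho\,\frac{\cos\phi+iz\sin\phi}{z^2-1}.$$
Apart from a constant diagonal term, $M_n$ consists of simple poles at $\pm1$. Its residues are nilpotent, with entries of modulus $\rho/(2n)$.

By Lemma 6, $1\le\rho/n\le C$. Pass to a subsequence along which $M_n\to M$ and $Z_n^{\omega_n}$ converges to a compact set $Z\supset\Gamma_\tau$. We must show that $Z=\Gamma_\tau$.

The entry $M_{12}$ has at most one finite zero, which lies on the imaginary axis. The function $\Lambda=-\det M$ has at most simple poles at $\pm1$, and it equals $-\tau^2/4+i\tau/z+O(z^{-2})$ at infinity. So $(z^2-1)\Lambda$ is a quadratic whose roots sum to $4i/\tau$. In particular, a double zero of $\Lambda$ lies on the imaginary axis.

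**Step 3: $Z\setminus\Gamma_\tau$ is finite.** Let $z_0\in Z\setminus\{\pm1\}$ with $\Lambda(z_0)M_{12}(z_0)\ne0$. Put $s_1=i\pi/\sqrt{\Lambda(z_0)}$.

If nodes $\hat z_n$ tend to $z_0$, then $\Psi(\hat z_n+s/n)/\Psi_2(\hat z_n)$ converges to $e^{sM(z_0)}(0,1)^T$, locally uniformly in $s$. The first component of the limit is a nonzero multiple of $\sinh(s\sqrt{\Lambda(z_0)})$, which vanishes at $s_1$.

By Hurwitz's theorem, there is therefore a neighbourhood of $z_0$ with the following property for all large $n$: if $z$ is a node in it, then there is a node within $|s_1|/(2n)$ of $z+s_1/n$.

Iterate this from a node near $z_0$. Each step has length at most $3|s_1|/(2n)$ and advances at least $|s_1|/(2n)$ in the direction of $s_1$. So every small disc about $z_0$ contains a positive proportion of the nodes. By Step 1, $z_0\in\Gamma_\tau$.

Thus $Z\setminus\Gamma_\tau$ consists of zeros of $\Lambda M_{12}$.

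**Step 4: $Z\setminus\Gamma_\tau$ lies on the imaginary axis.** Let $z_0\in Z\setminus\Gamma_\tau$. Choose a disc $\mathcal D$ centred at $z_0$ with $\overline{\mathcal D}\cap Z=\{z_0\}$. Locally uniformly in $\mathcal D\setminus\{z_0\}$,
$$W_n:=\frac{\Psi_1'}{n\Psi_1}\ \longrightarrow\ W(z):=\frac{i\tau}2+\int\frac{d\sigma_\tau(s)}{z-s}.$$
The function $W$ is holomorphic in all of $\mathcal D$.

The ratio $\chi_n=\Psi_2/\Psi_1=(W_n-(M_n)_{11})/(M_n)_{12}$ converges on a subdisc avoiding $z_0$ and the zero of $M_{12}$. The differential system gives
$$W_n^2=-\det M_n-(M_n)_{12}\,\chi_n'/n .$$
Letting $n\to\infty$ gives $W^2=\Lambda$ on the subdisc, and hence on $\mathcal D$. So $z_0$ is not a simple zero of $\Lambda$. By Steps 2 and 3, $\operatorname{Re}z_0=0$.

**Step 5: $Z\setminus\Gamma_\tau$ is empty.** By symmetry, for large $n$ the disc $\mathcal D$ contains one of $z_1,\dots,z_m$. It does not contain $z_m$, which tends to $1$. So there is $j>0$ with $z_j\in\mathcal D$ and $z_{j+1}\notin\mathcal D$. Then $z_j\to z_0$, so $x_j\to0$.

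The map $\Phi$ does not increase distances in the hyperbolic metric $|dz|/\operatorname{Re}z$. By (1.1), the hyperbolic distance from $z_j$ to $z_{j+1}$ is at most $\log6$. Hence $|z_{j+1}-z_j|\le Cx_j\to0$. This contradicts $z_{j+1}\notin\mathcal D$ and proves (6.1).

**Step 6: the height of $K$.** By Theorem 2(a), $K\subset\{|x|\le1,\ y\ge0\}$.

Let $\tau\ne\tau_c$, and consider the rectangle $0<x\le1$, $0<y\le2/\tau$. There $1-z^2$ lies in the open lower half-plane, and $(z-2i/\tau)^2-x_*^2$ lies in the closed lower half-plane. So $q_\tau$ is never negative there. With the principal root,
$$\Omega(z)=\operatorname{Re}\int_1^z\sqrt{q_\tau}$$
is therefore strictly increasing along each horizontal segment of this rectangle.

If $\tau>\tau_c$, the only zero of $\Omega$ on the top edge is $x_*+2i/\tau$. The arc starting at $1$ therefore first reaches that edge at its own endpoint. So $\Gamma_\tau$ has height $2/\tau<H$.

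If $\tau<\tau_c$, direct integration gives
$$\Omega(iy)=\tfrac12\sqrt{1+y^2}\,\big(\psi(y)-\tau\big),\qquad \psi(y)=\frac{2\operatorname{arsinh}y}{\sqrt{1+y^2}} .$$
On $(0,\infty)$, the function $\psi$ attains its maximum only where $\psi(y)=2/y$. That point is $y=H$, and $\psi(H)=\tau_c$. Thus $\Omega(iH)>0$, so $\Omega>0$ on $[0,1]+iH$. By symmetry, $\Gamma_\tau$ stays below height $H$.

Finally, for $\tau<\tau_c$ the arc $\Gamma_\tau$ crosses the imaginary axis at a point $iy$ with $\psi(y)=\tau$. As $\tau\uparrow\tau_c$, this point tends to $iH$. So $iH\in K$. ∎

## 7. Error bounds

### Proof of Theorem 4(a)

Choose a compact set $L_0\subset U$ with connected complement that contains a neighbourhood of $K$. By Theorem 3, all nodes lie in $L_0$ for $n\ge n_0$ and all $\omega$.

By the Bernstein–Walsh theorem, there are $q<1$ and a compact set $L\subset U$, independent of $f$, such that
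$$\min_{\deg P<2n}\max_{L_0}|f-P|\le Cq^n\max_L|f| .$$
Exactness and Theorem 2(b) give
$$|I^\omega[f]-Q_n^\omega[f]|\le10\,Cq^n\max_L|f|\qquad\text{for all }\omega\ge0.\tag{7.1}$$

For high frequencies, enlarge $L$ so that it contains the closed $2\delta$-neighbourhood of $[-1,1]$, for some $0<\delta\le1$. Normalize $\max_L|f|=1$. Hermite interpolation at $\pm1$ gives
$$f=P+f_1,\qquad \deg P<2n,\qquad f_1(z)=\frac{(z^2-1)^n}{2\pi i}\oint\frac{f(s)\,ds}{(s^2-1)^n(s-z)},$$
where the contour bounds that neighbourhood. On the closed $\delta$-neighbourhood, $|f_1(z)|\le C^n|z^2-1|^n$.

Let $\omega\ge B_0n$ with $B_0$ large. The nodes then lie in the $\delta$-neighbourhood. By (4.5) and Theorem 2(c),
$$|Q_n^\omega[f_1]|\le(Cn/\omega)^{n+1}.$$
Deforming the integral to the path $-1\to-1+i\delta\to1+i\delta\to1$ gives
$$|I^\omega[f_1]|\le C^n\Big(\frac{n!}{\omega^{n+1}}+e^{-\delta\omega}\Big),\qquad e^{-\delta\omega}\le\frac{(n+1)!}{(\delta\omega)^{n+1}} .$$
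So the error is at most $(C_1n/\omega)^{n+1}$ for some $C_1=C_1(U)$.

Take $B=\max(1,B_0,C_1/q)$. Use the last bound for $\omega\ge Bn$, and (7.1) otherwise. ∎

### Proof of Theorem 4(b)

Choose $\tau$ with $\Gamma_\tau\not\subset U$. Necessarily $0<\tau<\infty$.

Suppose that the nodes of $Q_n^{\tau n}$ lie in $U$ for large $n$, and that $Q_n^{\tau n}[f]$ is bounded for each $f$ analytic in $U$. Apply the Banach–Steinhaus theorem in the Fréchet space of such functions. It gives a compact set $L\subset U$ with $|Q_n^{\tau n}[f]|\le C\max_L|f|$ for all $f$ and all large $n$. Since $U$ is simply connected, we may assume that $L$ has connected complement.

If a node lay outside $L$, Runge's theorem would give polynomials close to $1$ at that node and close to $0$ on $L$ and at the other nodes. The weight of that node would then be zero, contrary to Theorem 1.

So all nodes lie in $L$. Theorem 3 gives $\Gamma_\tau\subset L\subset U$, a contradiction. ∎

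### Proof of Theorem 5

Let $\pi_n$ be the monic polynomial whose zeros are the given points. Write $\pi_n=p+e_1z^{n-1}+\cdots$. Since $U$ and the nodes are bounded, $|e_1|\le Cn$. Orthogonality gives
$$\langle\pi_np\rangle=h,\qquad \langle x\pi_np\rangle=\langle xp^2\rangle+e_1h .$$
By (2.2), $2b=\omega h$. By (2.1) with $f=xp^2$, we have $2a=(2n+1)h+i\omega\langle xp^2\rangle$. Hence
$$|p(1)|^2\le|a|+|b|\le Cn(1+\omega)\max\big(|\langle\pi_np\rangle|,\ |\langle x\pi_np\rangle|\big).\tag{7.2}$$

The inequalities (5.2) hold for every $\omega\ge0$. They give
$$|1-z_j^2|\ge\frac{4r_j}{(1+r_j)^2}\ge\mu(1-u_j^2).$$
Also $\prod_{j=1}^m(1-u_j^2)=2^n/\binom{2n}n\ge2^{-n}$. By (5.6),
$$|p(1)|^2=\prod_{j=1}^m|1-z_j^2|^2\ge(\mu/4)^n\ge28^{-n}\min(1,n/\omega)^n .$$

Both $\pi_np$ and $z\pi_np$ are bounded by $C^n$ on $U$. Moreover $1/(1+\omega)\ge\min(1,n/\omega)/(2n)$. By (7.2), one of these two polynomials, after normalization, is the required $f$.

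For the last assertion, round $N$ up to an even number $n\le2N$. Run the algorithm on the zero function, and construct $f$ vanishing at the sampled points. The algorithm gives the same output for $f$ and $-f$. So its worst-case error is at least $c^n\min(1,n/\omega)^{n+1}$.

For even $A\ge\max(2,n_0)$, Theorem 4(a) bounds the worst-case error of $Q^\omega_{AN}$ by
$$Cq^{An/2}(AB)^{n+1}\min(1,n/\omega)^{n+1}.$$
This is smaller than the lower bound once $A$ is large enough, independently of $N$ and $\omega$. ∎

## References

1. T. Alberts, S.-S. Byun, N.-G. Kang, N. Makarov, *Pole dynamics and an integral of motion for multiple SLE(0)*, arXiv:2011.05714.
2. A. Asheim, A. Deaño, D. Huybrechs, H. Wang, *A Gaussian quadrature rule for oscillatory integrals on a bounded interval*, Discrete Contin. Dyn. Syst. 34 (2014); arXiv:1212.1293.
3. A. Barhoumi, A. F. Celsus, A. Deaño, *Global phase portrait and large degree asymptotics for the kissing polynomials*, Stud. Appl. Math. 147 (2021); arXiv:2008.08724.
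4. E. Basor, Y. Chen, T. Ehrhardt, *Painlevé V and time-dependent Jacobi polynomials*, J. Phys. A 43 (2010).
5. A. F. Celsus, A. Deaño, D. Huybrechs, A. Iserles, *The kissing polynomials and their Hankel determinants*, Trans. Math. Appl. 6 (2022); arXiv:1504.07297.
6. A. F. Celsus, G. L. F. Silva, *Supercritical regime for the kissing polynomials*, J. Approx. Theory 255 (2020); arXiv:1903.00960.
7. A. Deaño, *Large degree asymptotics of orthogonal polynomials with respect to an oscillatory weight on a bounded interval*, J. Approx. Theory 186 (2014); arXiv:1402.2085.
8. V. Domínguez, I. G. Graham, V. P. Smyshlyaev, *Stability and error estimates for Filon–Clenshaw–Curtis rules for highly oscillatory integrals*, IMA J. Numer. Anal. 31 (2011).
9. N. Hale, L. N. Trefethen, *New quadrature formulas from conformal maps*, SIAM J. Numer. Anal. 46 (2008).
10. D. Huybrechs, S. Vandewalle, *On the evaluation of highly oscillatory integrals by analytic continuation*, SIAM J. Numer. Anal. 44 (2006).
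11. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
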